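\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

\begin{document}

\title[Cosmetic crossings of genus one knots]{Cosmetic crossings of genus one knots and the Jones polynomial at $t=\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ito's theorem that a genus one knot with non-trivial Alexander polynomial has no cosmetic crossing. A comparison of the Jones polynomial at $t=1$ and $t=-1$ replaces the 2-loop part of the Kontsevich invariant. We also sharpen Ito's constraint for knots with trivial Alexander polynomial.
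\end{abstract}

\maketitle

\section{Introduction}

A crossing change on an oriented knot $K\subset S^3$ is a full twist along a \emph{crossing disk}, a disk that meets $K$ in two points of opposite sign. The crossing is \emph{nugatory} if the boundary of this disk also bounds a disk in $S^3\setminus K$. It is \emph{cosmetic} if it is not nugatory and the new knot is isotopic to $K$. The following is \cite[Problem 1.58]{ki}.

\begin{conjecture}[Cosmetic crossing conjecture]
No oriented knot in $S^3$ has a cosmetic crossing.
\end{conjecture}

Balm, Friedl, Kalfagianni and Powell \cite{bfkp} showed that a counterexample of genus one must be algebraically slice. Building on their work, Ito proved the following.

\begin{theorem}[Ito \cite{ito1}]\label{theorem:main}
A genus one knot $K$ with $\Delta_K(t)\neq1$ has no cosmetic crossing.
\end{theorem}

Ito's proof rests on the loop expansion of the Kontsevich invariant and on Ohtsuki's formula for the 2-loop polynomial of a genus one knot \cite{oht}. In this paper we prove Theorem \ref{theorem:main} with the Kauffman bracket. Like Ito, we start from the Seifert surface provided by \cite{bfkp}. Beyond that we quote only basic properties of the Jones and Conway polynomials.

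Here is the argument. Smoothing a cosmetic crossing of $K$ gives the boundary of an untwisted annulus, whose core we call $J$. Let $a_2$ be the second coefficient of the Conway polynomial. The Jones polynomial gives $a_2(K)=2a_2(J)$ at $t=1$, and $a_2(K)=6a_2(J)$ at $t=-1$. Hence $a_2(K)=0$, which in genus one means $\Delta_K(t)=1$. The details occupy Sections \ref{section:annulus}--\ref{section:constraint}.

For $\Delta_K(t)=1$, Ito also gave a congruence between the Casson invariant $\lambda$ of the double branched cover $\Sigma_2(K)$ and $w_3(K)=\frac1{36}V_K'''(1)+\frac1{12}V_K''(1)$, where $V_K$ is the Jones polynomial. In Section \ref{section:trivial}, which is not needed for Theorem \ref{theorem:main}, we obtain a stronger statement.

\begin{theorem}\label{theorem:trivial}
If a genus one knot $K$ has a cosmetic crossing, then
\[ \lambda(\Sigma_2(K))=6w_3(K)\quad\text{and}\quad w_3(K)\equiv0\pmod 4. \]
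In particular, Ito's congruence $\lambda(\Sigma_2(K))-2w_3(K)\equiv0\pmod{16}$ holds.
\end{theorem}

The conjecture is also known for 2-bridge knots \cite{tor} and fibered knots \cite{kal}. A recent preprint of Lee \cite{lee}, extending \cite{lm}, proves it when $\Sigma_2(K)$ is an L-space. Lee shows moreover that the arc of any cosmetic crossing lifts to a null-homologous knot in $\Sigma_2(K)$. Together with the Seifert matrices of \cite{bfkp}, this gives another route to Theorem \ref{theorem:main}, through Heegaard Floer correction terms.

Two of our ingredients come from earlier work. Ito \cite{ito2} already applied a skein relation to the smoothed link, for the zeroth coefficient of the HOMFLY polynomial. The skein relation for 2-parallels, which we reprove as Lemma \ref{lemma:skein}, is due to Yamada \cite{yam}. Eisermann \cite{eis} used the same expansion of a band crossing to study the Jones polynomial near $t=-1$. What we add is the comparison of $t=1$ with $t=-1$.

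\section{Cosmetic crossing and untwisted annulus}\label{section:annulus}

For a skein triple $(L_+,L_-,L_0)$ we have
\begin{equation}\label{eqn:jones}
t^{-1}V_{L_+}-tV_{L_-}=(t^{1/2}-t^{-1/2})V_{L_0},
\end{equation}
and, when $L_\pm$ are knots,
\begin{equation}\label{eqn:conway}
a_2(L_+)-a_2(L_-)=\lk(L_0).
\end{equation}
We take $\Delta_K$ to be symmetric with $\Delta_K(1)=1$. Then every knot satisfies
\begin{equation}\label{eqn:values}
V_K''(1)=-6a_2(K),\qquad V_K(-1)=\Delta_K(-1).
\end{equation}
See \cite{lic,mur} for these facts. Put $\delta=-t^{1/2}-t^{-1/2}$. For a knot $J$, let $L(J,n)$ be the oriented boundary of the annulus with core $J$ and framing $n$.

The geometric input is the following consequence of Gabai's work \cite{gab}.

\begin{theorem}[{\cite[Section 2]{bfkp}}]\label{theorem:surface}
If $K$ has a cosmetic crossing, then some minimal genus Seifert surface $S$ of $K$ meets the crossing disk in a single arc $\alpha$, and $\alpha$ is essential in $S$.
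\end{theorem}

Suppose now that $K$ has genus one and a cosmetic crossing. An essential arc in a once-punctured torus is non-separating, so cutting $S$ along $\alpha$ leaves an annulus. Let $J$ be its core and $L$ its boundary. The crossing change puts a full twist in the band of $S$ that crosses $\alpha$, and the oriented smoothing cuts this band. Thus $(K,K,L)$ is a skein triple. By \eqref{eqn:conway} we have $\lk(L)=0$, so the annulus is untwisted. With \eqref{eqn:jones} we obtain
\begin{equation}\label{eqn:smoothing}
L=L(J,0),\qquad V_{L(J,0)}=\delta V_K.
\end{equation}

\section{Jones polynomial of the boundary of an annulus}\label{section:parallel}

We work in $\Z[A^{\pm1}]$, where $t^{1/2}=A^{-2}$, and abbreviate
\[ x=t+t^{-1},\qquad z=t^{-1}-t,\qquad v=t^2,\qquad \mu=\delta^2-1=x+1. \]
Since $v\equiv1\pmod z$ and $v^{-1}-v=xz$, we have
\begin{equation}\label{eqn:v}
v^{2k}\equiv1-kxz\pmod{z^2}\qquad(k\in\Z).
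\end{equation}
For a knot $J$ put $W_J=\delta V_{L(J,0)}-1$. As $z$ vanishes at both $t=1$ and $t=-1$, the next formula describes $W_J$ near the two points at once.

\begin{proposition}\label{prop:expansion}
Every knot $J$ satisfies
\[ W_J\equiv\mu-a_2(J)(x^3-x)z^2\pmod{z^3}. \]
\end{proposition}

Given a link diagram $D$, thicken each component to a flat annulus. We call the boundary of these annuli the \emph{double} of $D$, and write $[D]$ for its Kauffman bracket, normalized so that a trivial circle has value $\delta$. For diagrams with one and two components respectively, set
\[ W(D)=[D]-1,\qquad W(D_1\cup D_2)=[D_1\cup D_2]-[D_1]-[D_2]+1. \]

If $D$ is a diagram of $J$ with writhe $w(D)$, its double is a diagram of $L(J,w(D))$ with writhe zero, so $[D]=\delta V_{L(J,w(D))}$. Applied to the triple $(L(J,n),L(J,n+1),\text{unknot})$, relation \eqref{eqn:jones} reads $\delta V_{L(J,n+1)}-1=v^{-1}(\delta V_{L(J,n)}-1)$. Hence
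\begin{equation}\label{eqn:framing}
W(D)=v^{-w(D)}W_J.
\end{equation}

\begin{lemma}[Yamada \cite{yam}]\label{lemma:skein}
Let $c$ be a crossing of a knot diagram $D$, or a crossing between the two components of a two-component diagram $D$. Let $D'$ be the result of switching $c$, and let $D_A$ and $D_B$ be the $A$- and $B$-smoothings of $D$ at $c$. Then
\[ W(D)-W(D')=z\bigl(W(D_A)-W(D_B)\bigr). \]
\end{lemma}

\begin{proof}
The left side equals $[D]-[D']$. In the double, $c$ becomes four crossings at the corners of a square, and we expand the bracket at these four. Call a smoothed corner \emph{open} if it connects the inside of the square to the outside. For $D$, opening is the $A$-smoothing at one pair of opposite corners and the $B$-smoothing at the other pair. For $D'$ the roles are exchanged. So a state with $i$ open corners in the first pair and $j$ in the second has coefficient $A^{2(i-j)}-A^{-2(i-j)}$ in $[D]-[D']$.

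The states with $i=j$ contribute nothing. The four states with $i+j=1$ all give the same diagram, in which the two bands merge into a flat cross, so they cancel.

The state with $(i,j)=(2,0)$ is the double of $D_A$, and has coefficient $z$. The two states with $(i,j)=(2,1)$ have coefficient $A^2-A^{-2}=-z/\delta$. They arise from the double of $D_A$ by cutting one or the other of the two bands near $c$. A cut annulus is a strip, whose boundary retracts by Reidemeister II moves to a split trivial circle, of value $\delta$. These three states therefore contribute $z([D_A]-2)$ if $D_A$ has one component, and $z([D_A]-[D_1]-[D_2])$ if $D_A=D_1\cup D_2$. In both cases this is $z(W(D_A)-1)$.

In the same way, the remaining three states contribute $-z(W(D_B)-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Put $R_J=W_J-\mu+a_2(J)(x^3-x)z^2$, which is zero for the unknot. We show that $z^3$ divides $R_J$ by induction on the number $n$ of crossings in a diagram of $J$. Any diagram can be unknotted by switching crossings. So it suffices to prove
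\begin{equation}\label{eqn:step}
v^{-1}R_{J_+}\equiv vR_{J_-}\pmod{z^3}
\end{equation}
when $J_\pm$ have $n$-crossing diagrams $D_\pm$ that differ at one crossing, positive in $D_+$.

By \eqref{eqn:framing} and the induction hypothesis, every knot diagram $E$ with fewer than $n$ crossings satisfies
\begin{equation}\label{eqn:hypothesis}
W(E)\equiv v^{-w(E)}\mu\pmod{z^2},\quad\text{and so}\quad W(E)\equiv\mu\pmod z.
\end{equation}
The $A$-smoothing of $D_+$ is the oriented one, $D_A=D_1\cup D_2$. Let $w$ be its writhe and $\ell$ its linking number. The $B$-smoothing is a knot diagram, and orienting it reverses one of $D_1,D_2$. Thus
\[ w(D_\pm)=w\pm1,\qquad w(D_1)+w(D_2)=w-2\ell,\qquad w(D_B)=w-4\ell. \]

By Lemma \ref{lemma:skein} and \eqref{eqn:hypothesis}, switching crossings between $D_1$ and $D_2$ does not change $W(D_A)$ modulo $z^2$. Once $D_1$ lies above $D_2$ the bracket factors, and $W$ takes the value $W(D_1)W(D_2)$. So \eqref{eqn:hypothesis} gives
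\[ W(D_A)\equiv v^{2\ell-w}\mu^2,\qquad W(D_B)\equiv v^{4\ell-w}\mu\pmod{z^2}. \]
Now apply Lemma \ref{lemma:skein} to $D_+$, multiply by $v^w$, and use \eqref{eqn:v}. Modulo $z^3$,
\begin{align*}
v^{-1}W_{J_+}-vW_{J_-}&\equiv z(v^{2\ell}\mu^2-v^{4\ell}\mu)\\
&\equiv z\mu(\mu-1)-\ell x\mu(\mu-2)z^2\\
&=(v^{-1}-v)\mu-\ell(x^3-x)z^2.
\end{align*}
Since $\ell=a_2(J_+)-a_2(J_-)$ and $v\equiv1\pmod z$, this is \eqref{eqn:step}.
\end{proof}

\section{Constraint on the Alexander polynomial}\label{section:constraint}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $K$ be a genus one knot with a cosmetic crossing, and let $J$ be as in Section \ref{section:annulus}. By \eqref{eqn:smoothing} we have $\mu-W_J=\delta^2(1-V_K)$. Dividing by $z^2=\delta^2(x-2)$ and using Proposition \ref{prop:expansion}, we get a Laurent polynomial
\begin{equation}\label{eqn:Q}
Q(t):=\frac{1-V_K(t)}{t-2+t^{-1}}=\frac{\mu-W_J}{z^2}\equiv a_2(J)(x^3-x)\pmod z.
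\end{equation}
Hence $Q(1)=6a_2(J)$ and $Q(-1)=-6a_2(J)$.

Since $K$ has genus one, $\Delta_K(t)=1+a_2(K)(t-2+t^{-1})$. So \eqref{eqn:values} gives
\[ Q(1)=-\frac{V_K''(1)}{2}=3a_2(K),\qquad Q(-1)=\frac{1-\Delta_K(-1)}{-4}=-a_2(K). \]
Therefore $3a_2(K)=6a_2(J)=a_2(K)$. It follows that $a_2(K)=a_2(J)=0$, and $\Delta_K(t)=1$.
\end{proof}

\section{Constraint for trivial Alexander polynomial}\label{section:trivial}

Theorem \ref{theorem:trivial} comes from the next term of the expansion, and here we quote more. Regard $v$ and $z$ as independent variables, and put $s=v^{-1}-v$ and $x=s/z$. Let $P$ be the HOMFLY polynomial, with $v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$. Let $Y_J\in\Z[v^{\pm1},z]$ be the Kauffman polynomial of a knot $J$ in Dubrovnik form. It is $v^{w(D)}$ times the regular isotopy invariant that obeys the relation of Lemma \ref{lemma:skein} at every crossing and gains a factor $v^{\mp1}$ from a curl of sign $\pm1$. Both $P$ and $Y$ equal $1$ on the unknot. We use the following results.
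\begin{itemize}
\item[(a)] $W_J=\mu\,Y_J(t^2,t^{-1}-t)$ (Yamada \cite{yam}).
\item[(b)] $xP_{L(J,0)}-1\equiv(x+1)^2Y_J^2\pmod2$ (Rudolph \cite{rud}; see also \cite[Section 1.4]{mr}).
\item[(c)] If $\Delta_K(t)=1$, then $\lambda(\Sigma_2(K))=-\frac1{12}V_K'(-1)$ (Mullins \cite{mul}).
\item[(d)] Expand $Y_J$ at $(v,z)=(1,0)$ as a power series in $s$ and $z$. Its coefficients of degree $k$ are finite type invariants of order at most $k$, and the knot invariants of order at most $3$ are spanned by $1,a_2,w_3$ (see \cite{bl,cdm}).
\end{itemize}

The right-handed trefoil has $(a_2,w_3)=(1,-1)$ and $Y=1-v^2s^2+v^4sz+v^3sz^2$. Taking the mirror image negates $w_3$ and replaces $(v,z)$ by $(v^{-1},-z)$. Since $v^2=1-s+O(s^2)$, the formula
\begin{equation}\label{eqn:third}
Y_J=1-a_2(J)\,s(s-z)-w_3(J)\,s(s-z)^2+(\text{terms of degree}\ge4)
\end{equation}
holds for the unknot and both trefoils. By (d) it holds for every knot.

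\begin{proof}[Proof of Theorem \ref{theorem:trivial}]
Take $J$ and $Q$ as in Section \ref{section:constraint}, so that $\Delta_K(t)=1$ and $a_2(J)=0$. Substitute $v=t^2$ and $z=t^{-1}-t$ in \eqref{eqn:third}. By (a) and \eqref{eqn:Q}, near $t=\pm1$ we have
\[ Q(t)=w_3(J)\,x(x+1)(x-1)^2z+O(z^2). \]
Thus $Q(\pm1)=0$, $Q'(1)=-12w_3(J)$ and $Q'(-1)=-36w_3(J)$. From $V_K=1-(x-2)Q$ we get $V_K''(1)=0$, $V_K'''(1)=72w_3(J)$ and $V_K'(-1)=-144w_3(J)$. With (c) this gives
\[ w_3(K)=2w_3(J),\qquad \lambda(\Sigma_2(K))=12w_3(J). \]

It remains to show that $w_3(J)$ is even. For $v=\pm1$, the function $D\mapsto v^{w(D)}$ satisfies the defining relations above, so $Y_J(\pm1,z)=1$. Hence $Y_J=1+sG$ with $G\in\Z[v^{\pm1},z]$. The skein triple $(K,K,L(J,0))$ gives $P_{L(J,0)}=xP_K$. Inserting both in (b) and cancelling $x^2$, we find
\[ P_K\equiv1+(s+z)^2G^2\pmod2. \]
At $v=1$ the left side is the Conway polynomial of $K$, which is $1$. So all coefficients of $G(1,z)$ are even. By \eqref{eqn:third}, the coefficient of $z^2$ in $G(1,z)$ is $-w_3(J)$.
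\end{proof}

\begin{thebibliography}{99}

\bibitem{bfkp} C. Balm, S. Friedl, E. Kalfagianni and M. Powell, \emph{Cosmetic crossings and Seifert matrices}, Comm. Anal. Geom. \textbf{20} (2012), 235--253.

\bibitem{bl} J. Birman and X.-S. Lin, \emph{Knot polynomials and Vassiliev's invariants}, Invent. Math. \textbf{111} (1993), 225--270.

\bibitem{cdm} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge Univ. Press, 2012.

\bibitem{eis} M. Eisermann, \emph{The Jones polynomial of ribbon links}, Geom. Topol. \textbf{13} (2009), 623--660.

\bibitem{gab} D. Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem{ito1} T. Ito, \emph{Cosmetic crossing conjecture for genus one knots with non-trivial Alexander polynomial}, Proc. Amer. Math. Soc. \textbf{150} (2022), 871--876.

\bibitem{ito2} T. Ito, \emph{An obstruction of Gordian distance one and cosmetic crossings for genus one knots}, New York J. Math. \textbf{28} (2022), 175--181.

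\bibitem{kal} E. Kalfagianni, \emph{Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. \textbf{669} (2012), 151--164.

\bibitem{ki} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{lee} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, preprint (2026), arXiv:2611.24532.

\bibitem{lic} W. B. R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math. 175, Springer, 1997.

\bibitem{lm} T. Lidman and A. H. Moore, \emph{Cosmetic surgery in L-spaces and nugatory crossings}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3639--3654.

\bibitem{mr} H. R. Morton and N. D. A. Ryder, \emph{Relations between Kauffman and Homfly satellite invariants}, arXiv:0902.1339.

\bibitem{mul} D. Mullins, \emph{The generalized Casson invariant for 2-fold branched covers of $S^3$ and the Jones polynomial}, Topology \textbf{32} (1993), 419--438.

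\bibitem{mur} H. Murakami, \emph{On derivatives of the Jones polynomial}, Kobe J. Math. \textbf{3} (1986), 61--64.

\bibitem{oht} T. Ohtsuki, \emph{On the 2-loop polynomial of knots}, Geom. Topol. \textbf{11} (2007), 1357--1475.

\bibitem{rud} L. Rudolph, \emph{A congruence between link polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 319--327.

\bibitem{tor} I. Torisu, \emph{On nugatory crossings for knots}, Topology Appl. \textbf{92} (1999), 119--129.

\bibitem{yam} S. Yamada, \emph{An operator on regular isotopy invariants of link diagrams}, Topology \textbf{28} (1989), 369--377.

\end{thebibliography}

\end{document}
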